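# A minimum principle for the position of an obstacle in a convex domain with Neumann boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $d\ge2$ and $1<p<\infty$, we study the first eigenvalue of the $p$-Laplace operator on $\Omega\setminus\mathscr O\subset\mathbb R^d$, with the Neumann condition on $\partial\Omega$ and a Dirichlet or Robin condition on the obstacle $\mathscr O$. We prove that, if $\Omega$ is convex, this eigenvalue has no local minimum under translations of $\mathscr O$. The domain need not be smooth or symmetric, and the obstacle is any Lipschitz set with connected complement. As a consequence, the eigenvalue of an eccentric annulus decreases strictly with the eccentricity for every $p$, which settles a problem of Anoop and Ashok Kumar. For the Laplace operator on a convex planar domain, we also prove that a small circular obstacle has exactly one maximizing position.

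## 1. Introduction

In 1963, Hersch [12] showed that the concentric annulus has the largest first Dirichlet eigenvalue among the domains bounded by two circles of given radii. Ramm and Shivakumar [20] conjectured that this eigenvalue decreases as the hole moves outwards. Their conjecture was proved in [10, 13], and extended in [4] to the $p$-Laplace operator $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Anoop and Ashok Kumar [2] later derived monotonicity results of this kind from a strict Faber–Krahn type inequality under polarization.

Behind these results is a general placement problem, see [11, Section 3.5]: *is the first eigenvalue smallest when the obstacle touches the boundary, and is it largest at one distinguished position?* Harrell, Kröger and Kurata [10] answered the first question for a ball in a convex domain with a hyperplane of symmetry. Estimates for the maximizing positions in more general domains are given in [8]. The monotonicity proofs use reflections, and hence they require a symmetric obstacle.

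Less is known when the outer boundary carries the Neumann condition, which models diffusion towards a trap in a reflecting container. Concentric annuli are extremal in several classes of such domains, see [1, 5, 7]. However, the polarization inequality of [2] applies only when the reflection preserves the Neumann boundary. For this reason, even the monotonicity on eccentric annuli, proved for $p=2$ by Anoop, Ashok Kumar and Kesavan [3], is left open for $p\ne2$ in [2].

In this article, we solve the minimization problem for every convex reflecting container. We assume the following:

**(A₀)** $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded convex domain.

**(A₁)** $\mathscr O$ is the closure of a non-empty bounded open set with Lipschitz boundary, and $\mathbb R^d\setminus\mathscr O$ is connected.

The obstacle $\mathscr O$ may have several components. Its translates and its admissible positions are
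$$\mathscr O_a=a+\mathscr O,\qquad \mathscr A=\{a\in\mathbb R^d:\mathscr O_a\subset\Omega\},$$
and we assume that the open set $\mathscr A$ is non-empty. For $1<p<\infty$, $1\le q\le p$, $0<\beta\le\infty$ and $a\in\mathscr A$, let
$$\tau(a)=\inf_{0\ne v\in W^{1,p}(\Omega\setminus\mathscr O_a)}\frac{\int_{\Omega\setminus\mathscr O_a}|\nabla v|^p+\beta\int_{\partial\mathscr O_a}|v|^p}{\big(\int_{\Omega\setminus\mathscr O_a}|v|^q\big)^{p/q}}.\tag{1.1}$$
If $\beta=\infty$, we omit the boundary term and require $v=0$ on $\partial\mathscr O_a$. For $q=p$ and $\beta=\infty$, the number $\tau(a)$ is the first eigenvalue of
$$-\Delta_pu=\tau|u|^{p-2}u\ \text{ in }\Omega\setminus\mathscr O_a,\qquad u=0\ \text{ on }\partial\mathscr O_a,\qquad \frac{\partial u}{\partial n}=0\ \text{ on }\partial\Omega.$$
Finite $\beta$ gives a Robin condition on the obstacle, and $q=1$ corresponds to the $p$-torsional rigidity. Our main result is the following.

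**Theorem 1.1.** *Let $1<p<\infty$, $1\le q\le p$ and $0<\beta\le\infty$. If $\Omega$ and $\mathscr O$ satisfy (A₀) and (A₁), then $\tau$ has no local minimum, strict or otherwise, in $\mathscr A$. In particular:*

*(i) if $U\subset\subset\mathscr A$ is open, then $\tau(a)>\min_{\partial U}\tau$ for every $a\in U$;*

*(ii) if $\tau(a_k)\to\inf_{\mathscr A}\tau$, then $\operatorname{dist}(\mathscr O_{a_k},\partial\Omega)\to0$.*

**Remark 1.2.** The theorem resembles Earnshaw's theorem on the absence of stable electrostatic equilibria. In the proof, we fix the obstacle, translate the container, and add the second variations in the $d$ coordinate directions. Convexity enters through the sign of $\partial_n|\nabla u|^2$, as in the instability theorems of Casten–Holland [6] and Matano [17].

This sign alone is not enough. It gives no strict inequality on flat faces, and the eigenfunctions need not be twice differentiable. We regularize the problem with an error of order $\varepsilon^{\min\{p,2\}}$, and add a correction to the test function that gains a term of order $\varepsilon$. The gain dominates for every $p>1$.

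### Application to the domain variations

**The monotonicity on eccentric annuli.** The next result settles the problem from [2] mentioned above. The case of the Laplace operator with $\beta=\infty$ is treated in [3].

**Theorem 1.3.** *Let $p,q,\beta$ be as in Theorem 1.1, and let $\Omega=B_R(0)$ and $\mathscr O=\overline B_r(0)$ with $0<r<R$. Then $s\mapsto\tau(se_1)$ is strictly decreasing on $[0,R-r)$.*

**The maximizing position of a small trap.** Kolokolnikov, Titcombe and Ward [14] studied small traps in planar reflecting domains by asymptotic methods. They found dumbbell-shaped domains with two locally maximizing positions. For convex domains we prove the following.

**Theorem 1.4.** *Let $d=p=q=2$ and $\beta=\infty$, and let $\Omega$ satisfy (A₀). There exists $r_0>0$ such that, for $\mathscr O=\overline B_r(0)$ with $0<r<r_0$, the supremum of $\tau$ over $\mathscr A$ is attained at exactly one point.*

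Section 2 contains the approximation and regularity results that we need. Theorem 1.1 is proved in Section 3, and Theorems 1.3 and 1.4 in Section 4. Section 5 gives examples and describes what is not covered.

## 2. Preliminaries

Throughout, we assume $0\in\Omega$. A *container* is a convex domain $G$ with $\Omega\subseteq G\subseteq2\Omega$, and $n$ is its outer unit normal. Since $\Omega$ contains a ball centred at $0$, the function $x\cdot n$ has a positive lower bound on $\partial G$ that is independent of $G$.

For $a\in\mathscr A$, the set $G\setminus\mathscr O_a$ is connected. Indeed, by (A₁), each of its points can be joined within it to a thin inner collar of $\partial G$, and this collar is connected.

Let $V(G,a)=W^{1,p}(G\setminus\mathscr O_a)$, with zero trace on $\partial\mathscr O_a$ if $\beta=\infty$. For $0\le\varepsilon\le1$ and $v\in V(G,a)$, set
$$F_\varepsilon(z)=(\varepsilon^2+|z|^2)^{p/2},\qquad E_\varepsilon(v)=\int_{G\setminus\mathscr O_a}F_\varepsilon(\nabla v)+\beta\int_{\partial\mathscr O_a}|v|^p,\qquad N(v)=\int_{G\setminus\mathscr O_a}|v|^q.$$
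We write $\tau_G(a)=\inf E_0(v)/N(v)^{p/q}$, so that $\tau=\tau_\Omega$.

### 2.1. Translations of the obstacle

Fix $a_0\in\mathscr A$ and $\sigma\in(0,1)$ with $\mathscr O_{a_0}\subset\sigma\Omega$. Choose $\chi\in C_c^\infty(\sigma\Omega)$ equal to $1$ near $\mathscr O_{a_0}$, and let $\mathscr B=\overline B_\eta(a_0)$, where $\eta\|\nabla\chi\|_\infty\le\frac12$. For $a\in\mathscr B$, the map
$$T_a(x)=x+\chi(x)(a-a_0)$$
is a diffeomorphism of $\mathbb R^d$. It is the identity outside $\sigma\Omega$, and it translates $\mathscr O_{a_0}$ onto $\mathscr O_a$. In particular, $\mathscr O_a\subset\sigma\Omega$.

**Proposition 2.1.** *Let $G$ and $\varepsilon$ be fixed.*

*(i) There is $C$ such that $\int_{G\setminus\mathscr O_a}|v|^p\le CE_0(v)$ for all $a\in\mathscr B$ and $v\in V(G,a)$.*

*(ii) Let $a_k\to a$ in $\mathscr B$, and let $v_k\in V(G,a_k)$ have bounded energies. Along a subsequence, $v_k\circ T_{a_k}\rightharpoonup v\circ T_a$ for some $v\in V(G,a)$, with $N(v_k)\to N(v)$ and $E_\varepsilon(v)\le\liminf E_\varepsilon(v_k)$.*

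*(iii) The infimum $\tau_G(a)$ is positive, attained, and continuous in $a$.*

*Proof.* Pull the functionals back to $G\setminus\mathscr O_{a_0}$ by $T_a$. The boundary term is unchanged, and the energy density becomes $F_\varepsilon((DT_a)^{-\mathsf T}z)\det DT_a$. This density is convex in $z$, and the ratio of the densities for $a'$ and $a$ tends to $1$ uniformly as $a'\to a$. The assertions now follow from the Poincaré inequality, the Rellich theorem and weak lower semicontinuity on a fixed connected Lipschitz domain. ∎

### 2.2. Approximation of the container

For every $h\in(0,1]$ there is a container $G\subseteq(1+h)\Omega$ with $C^\infty$ boundary. We need estimates that do not depend on its curvature.

**Proposition 2.2.** *Let $G\subseteq(1+h)\Omega$ be a container and $a\in\mathscr B$. With $C$ independent of $G$, $h$ and $a$,*
$$\int_{G\setminus\Omega}|v|^p\le ChE_0(v),\qquad\int_{\partial G}|v|^p\le CE_0(v)\qquad\text{for }v\in V(G,a),\tag{2.1}$$
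$$\tau_G(a)^{-1/p}\le\tau(a)^{-1/p}+Ch^{1/p}.\tag{2.2}$$
*Moreover, $\tau_G(a)\to\tau(a)$ as $h\to0$.*

*Proof.* Let $\rho_\Omega$ and $\rho_G$ be the radial functions of $\Omega$ and $G$. For $\omega\in\mathbb S^{d-1}$, let $v^*(\omega)$ be the supremum of $|v(s\omega)|$ over $\sigma\rho_\Omega(\omega)<s<\rho_G(\omega)$. For almost every $\omega$,
$$v^*(\omega)^p\le C\int_{\sigma\rho_\Omega}^{\rho_\Omega}|v(s\omega)|^p\,ds+C\int_{\sigma\rho_\Omega}^{\rho_G}|\nabla v(s\omega)|^p\,ds.$$
By Proposition 2.1(i) applied in $\Omega$, we get $\int_{\mathbb S^{d-1}}(v^*)^p\le CE_0(v)$. This gives (2.1), since $\rho_G-\rho_\Omega\le Ch$ and $(x\cdot n)\,dS=\rho_G^d\,d\omega$ on $\partial G$.

Splitting the $L^q$ norm between $\Omega$ and $G\setminus\Omega$, and using $q\le p$, we obtain
$$N(v)^{1/q}\le\big(\tau(a)^{-1/p}+Ch^{1/p}\big)E_0(v)^{1/p},$$
which proves (2.2). Finally, a $W^{1,p}$ extension across $\partial\Omega$ of a minimizer for $\tau(a)$ shows that $\limsup_{h\to0}\tau_G(a)\le\tau(a)$. ∎

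### 2.3. Translations of the container

**Proposition 2.3.** *Let $G$ be a smooth bounded domain, $W$ a neighbourhood of $\overline G$, and $K\subset G$ compact. Let $f(x,t)$ be smooth for $x\in W\setminus K$ and small $t\in\mathbb R^d$. Assume that $f$ is integrable in $x$ and that its $t$-derivatives of positive order are bounded. Then $I(t)=\int_{(G-t)\setminus K}f(x,t)\,dx$ is smooth near $0$, and at $t=0$,*
$$\partial_{t_i}I=\int_{G\setminus K}f_{t_i}-\int_{\partial G}fn_i,\qquad\partial_{t_i}^2I=\int_{G\setminus K}f_{t_it_i}-2\int_{\partial G}f_{t_i}n_i+\int_{\partial G}f_{x_i}n_i.\tag{2.3}$$

*Proof.* Split $f$ by a cut-off function. For the part vanishing near $\partial G$, differentiate under the integral. For the part vanishing near $K$, write $I(t)=\int_Gf(x-t,t)\,dx$, differentiate, and apply the divergence theorem. ∎

Let $G$ be smooth and convex, with second fundamental form $\mathrm{II}\ge0$. Suppose that $u$ is smooth up to $\partial G$ and $\partial_nu=0$ there. Differentiating this condition along the tangent vector $\nabla u$ gives the classical identity
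$$\partial_n|\nabla u|^2=-2\,\mathrm{II}(\nabla u,\nabla u)\le0\quad\text{on }\partial G.\tag{2.4}$$

### 2.4. Regularity and the strong maximum principle

When $q=1$, we interpret $u^{q-1}$ as $1$.

**Proposition 2.4.** *Let $G$ be a smooth container and $\varepsilon,\mu>0$. Suppose that $0\le u\in V(G,a)$, $u\not\equiv0$, and*
$$\int DF_\varepsilon(\nabla u)\cdot\nabla\phi=\mu\int u^{q-1}\phi$$
*for every $\phi\in W^{1,p}(G)$ vanishing near $\mathscr O_a$. Then $u$ is smooth and positive on $\overline G\setminus\mathscr O_a$, and $\partial_nu=0$ on $\partial G$.*

*Proof.* Since $u^{q-1}\le1+u^{p-1}$, Moser iteration shows that $u$ is locally bounded on $\overline G\setminus\mathscr O_a$. Bounded solutions of this conormal problem are locally $C^{1,\alpha}$ up to $\partial G$ by [16, Theorem 2]. As $\varepsilon>0$, the equation is then locally uniformly elliptic with a Hölder continuous right-hand side. Hence $u$ is $C^2$ up to $\partial G$ and satisfies $\partial_nu=0$, see [15, Chapter 10]. The strong maximum principle and Hopf's lemma give $u>0$ on $\overline G\setminus\mathscr O_a$. Schauder estimates then give smoothness. ∎

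No quantitative estimate from this proposition is used. We also recall that a non-negative weak supersolution of $-\Delta_pu=0$ on a connected open set is either positive almost everywhere or identically zero. This follows from the weak Harnack inequality [21].

## 3. The minimum principle under translations

In this section, we prove Theorem 1.1. Set
$$\kappa=\min\{p,2\},\qquad\delta=\varepsilon^\kappa,\qquad w_\varepsilon(z)=(\varepsilon^2+|z|^2)^{(p-2)/2}.$$
Then $DF_\varepsilon(z)=p\,w_\varepsilon(z)z$ and $|D^2F_\varepsilon|\le Cw_\varepsilon$. For $0<\varepsilon\le1$ we have
$$|z|^p\le F_\varepsilon(z)\le|z|^p+C\delta(1+|z|^p),\qquad\varepsilon^2w_\varepsilon(z)\le\delta\,(1+F_\varepsilon(z)).\tag{3.1}$$
For $p\le2$, this follows from $F_\varepsilon\le|z|^p+\varepsilon^p$ and $w_\varepsilon\le\varepsilon^{p-2}$. For $p\ge2$, it follows from $F_\varepsilon-|z|^p\le\frac p2\varepsilon^2w_\varepsilon$ and $w_\varepsilon\le1+F_\varepsilon$.

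*Proof of Theorem 1.1.* Suppose that $a_0$ is a local minimum. Decreasing $\eta$, we may assume that $\tau\ge\tau_0:=\tau(a_0)$ on $\mathscr B$. Below, $\varepsilon>0$ is small, and all constants are independent of $\varepsilon$.

**Step 1: A regularized problem.** By Proposition 2.2, we can choose a smooth container $G=G_\varepsilon\subseteq(1+\varepsilon)\Omega$ so close to $\Omega$ that
$$\log\tau_G\ge\log\tau_0-\delta\ \text{ on }\mathscr B,\qquad\log\tau_G(a_0)\le\log\tau_0+\delta.$$
For $a\in\mathscr B$ and $0\ne v\in V(G,a)$, define
$$\mathcal I(a,v)=\log E_\varepsilon(v)-\frac pq\log N(v)+\delta\big(\log N(v)\big)^2+M\delta|a-a_0|^2.$$
Test this functional at $a_0$ with a minimizer for $\tau_G(a_0)$, normalized by $N=1$. By (3.1), we get $\inf\mathcal I\le\log\tau_0+C_1\delta$, where $C_1$ does not depend on $M$. Fix $M$ with $M\eta^2>C_1+1$.

On the other hand,
$$\mathcal I(a,v)\ge\log\tau_0-\delta+\delta\big(\log N(v)\big)^2+M\delta|a-a_0|^2.$$
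Thus $\log N$ and $E_\varepsilon$ are bounded along a minimizing sequence. By Proposition 2.1, $\mathcal I$ has a minimizer $(a,u)=(a_\varepsilon,u_\varepsilon)$, and we may take $u\ge0$. Comparing the two bounds gives
$$\big(\log N(u)\big)^2+M|a-a_0|^2\le C_1+1,\qquad\tau_0e^{-\delta}\le\frac{E_\varepsilon(u)}{N(u)^{p/q}}\le\tau_0e^{C_1\delta}.\tag{3.2}$$
In particular, $a$ is an interior point of $\mathscr B$. Put
$$m=\frac pq-2\delta\log N(u)=\frac pq+O(\delta),\qquad\lambda=\frac{mE_\varepsilon(u)}{N(u)}.$$
The numbers $E_\varepsilon(u)$, $N(u)$ and $\lambda$ lie between two positive constants.

The Euler–Lagrange equation for $u$ is the equation of Proposition 2.4 with $\mu=\lambda q$. This is also true for $q=1$: in that case $N(u+s\phi)\ge\int(u+s\phi)$, with equality at $s=0$, and $\mathcal I$ is locally decreasing in $N$ because $m>0$. Hence $u$ is smooth and positive on $\overline G\setminus\mathscr O_a$, and $\partial_nu=0$ on $\partial G$. We extend $u$ across $\partial G$ as a smooth positive function.

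**Step 2: A lower bound from minimality.** Fix a smooth function $\zeta$, independent of $\varepsilon$, that vanishes near $\sigma\overline\Omega$ and equals $1$ near $\mathbb R^d\setminus\Omega$. Let $\xi(x)=\zeta(x)x$. For small $t\in\mathbb R^d$, set
$$v_t(x)=u(x)-\varepsilon\,t\cdot\xi(x).$$
The function $x\mapsto v_t(x-t)$ is non-negative and belongs to $V(G,a+t)$. Its energy and its $q$-th power integral are
$$\mathsf E(t)=\int_{(G-t)\setminus\mathscr O_a}F_\varepsilon(\nabla v_t)+\beta\int_{\partial\mathscr O_a}u^p,\qquad\mathsf N(t)=\int_{(G-t)\setminus\mathscr O_a}v_t^q.$$
Since $v_t=u$ near $\mathscr O_a$, Proposition 2.3 applies to both functions. In particular,
$$\nabla\mathsf N(0)=-\int_{\partial G}u^qn-\varepsilon q\int_{G\setminus\mathscr O_a}u^{q-1}\xi.$$
By (2.1) and (3.2), the vector $b=\nabla\mathsf N(0)/\mathsf N(0)$ is bounded.

Let $\Psi=\log\mathsf E-\frac pq\log\mathsf N+\delta(\log\mathsf N)^2$. The function $\Psi(t)+M\delta|a+t-a_0|^2$ has a local minimum at $0$. Therefore
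$$|\nabla\Psi(0)|\le C\delta,\qquad\Delta\Psi(0)\ge-C\delta.$$
The first inequality says that $\nabla\mathsf E(0)/\mathsf E(0)=mb+O(\delta)$. Consequently, at $t=0$,
$$\Delta\Psi=\frac{\Delta\mathsf E}{\mathsf E}-\frac{|\nabla\mathsf E|^2}{\mathsf E^2}-m\Big(\frac{\Delta\mathsf N}{\mathsf N}-|b|^2\Big)+2\delta|b|^2=\frac{\Delta(\mathsf E-\lambda\mathsf N)}{\mathsf E}-m(m-1)|b|^2+O(\delta).$$
As $q\le p$, we have $m(m-1)\ge-C\delta$. We conclude that
$$\Delta(\mathsf E-\lambda\mathsf N)(0)\ge-C\delta.\tag{3.3}$$

**Step 3: An upper bound from convexity.** Apply (2.3) to $f(x,t)=F_\varepsilon(\nabla v_t)-\lambda v_t^q$ and sum over $i$. We compute the three integrands at $t=0$.

On $\partial G$, the Neumann condition and (2.4) give
$$\sum_if_{x_i}n_i=\frac p2\,w_\varepsilon(\nabla u)\,\partial_n|\nabla u|^2\le0.$$
Since $\xi=x$ near $\partial G$, we also have on $\partial G$
$$\sum_if_{t_i}n_i=-\varepsilon p\,w_\varepsilon(\nabla u)\,\partial_nu+\varepsilon\lambda q\,u^{q-1}x\cdot n=\varepsilon\lambda q\,u^{q-1}x\cdot n.$$
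In $G\setminus\mathscr O_a$, the derivative $f_{t_it_i}$ vanishes outside the support of $\xi$. On that support, $q\ge1$ and (3.1) give
$$f_{t_it_i}=\varepsilon^2\Big(D^2F_\varepsilon(\nabla u)[\nabla\xi_i,\nabla\xi_i]-\lambda q(q-1)u^{q-2}\xi_i^2\Big)\le C\delta\big(1+F_\varepsilon(\nabla u)\big).$$
Therefore
$$\Delta(\mathsf E-\lambda\mathsf N)(0)\le C\delta-2\varepsilon\lambda q\int_{\partial G}u^{q-1}\,x\cdot n.$$
Combining this with (3.3), and recalling that $\kappa>1$, we obtain
$$\int_{\partial G_\varepsilon}u_\varepsilon^{q-1}\,x\cdot n\le C\varepsilon^{\kappa-1}\longrightarrow0\quad\text{as }\varepsilon\to0.\tag{3.4}$$

**Step 4: The contradiction.** If $q=1$, the integral in (3.4) equals $d|G_\varepsilon|\ge d|\Omega|$, which is impossible.

Let $q>1$. Apply Proposition 2.1(ii), for the energy $E_0$ on $\Omega$, to the restrictions of $u_\varepsilon$. Along a sequence $\varepsilon\to0$, we obtain limits $a_*\in\mathscr B$ and $0\le u_*\in V(\Omega,a_*)$. By (2.1), $\int_{G_\varepsilon\setminus\Omega}u_\varepsilon^q\to0$. Thus (3.2) shows that $u_*\not\equiv0$ and that its quotient in (1.1) is at most $\tau_0$. Since $\tau_0\le\tau(a_*)$, the function $u_*$ is a minimizer for $\tau(a_*)$.

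We claim that $u_*$ has zero trace on $\partial\Omega$. Let $y_\varepsilon=\min\{u_\varepsilon,1\}$ and $y_*=\min\{u_*,1\}$. For every $s>0$ we have $y_\varepsilon\le s+s^{1-q}u_\varepsilon^{q-1}$. Hence (3.4) implies
$$\int_{G_\varepsilon}\operatorname{div}(y_\varepsilon\xi)=\int_{\partial G_\varepsilon}y_\varepsilon\,x\cdot n\longrightarrow0.$$
The integrand on the left is bounded in $L^p$, so the contribution of $G_\varepsilon\setminus\Omega$ tends to zero. Also, $y_\varepsilon\rightharpoonup y_*$ in $W^{1,p}(\Omega\setminus\sigma\overline\Omega)$. It follows that
$$\int_{\partial\Omega}y_*\,x\cdot n=\int_\Omega\operatorname{div}(y_*\xi)=0,$$
which proves the claim.

Extend $u_*$ by zero outside $\Omega$. By the claim, the extension belongs to $W^{1,p}(\mathbb R^d\setminus\mathscr O_{a_*})$. The test functions in the Euler–Lagrange equation for $u_*$ are unrestricted on $\partial\Omega$. So, for some $c>0$, the extension satisfies
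$$-\Delta_pu_*=c\,u_*^{q-1}\ge0\quad\text{weakly in }\mathbb R^d\setminus\mathscr O_{a_*}.$$
This set is connected, and $u_*$ vanishes on a non-empty open subset of it. The strong maximum principle gives $u_*\equiv0$, a contradiction.

Thus $\tau$ has no local minimum. Assertions (i) and (ii) follow from the continuity of $\tau$ and compactness. ∎

## 4. Strict monotonicity and optimal placement

### 4.1. Monotonicity on eccentric annuli

*Proof of Theorem 1.3.* Here $\mathscr A=B_{R-r}(0)$, and $\tau(a)$ depends only on $|a|$. For $0\le s<t<R-r$, Theorem 1.1(i) with $U=B_t(0)$ gives $\tau(se_1)>\tau(te_1)$. ∎

### 4.2. Uniqueness of the maximizing position

In this subsection, $d=p=q=2$ and $\beta=\infty$. In the plane we can estimate the second variation in each direction separately. The test function below multiplies the eigenfunction by an affine function, a device that goes back to Payne, Pólya and Weinberger [19].

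**Lemma 4.1.** *Let $G$ be a smooth container and $\mathscr O=\overline B_r(0)$. Then $\tau_G$ is smooth on $\mathscr A$. Let $\lambda=\tau_G(a)$, and let $u$ be the corresponding eigenfunction with $\|u\|_2=1$. For every unit vector $e$,*
$$\partial_e^2\tau_G(a)\le\frac{\lambda^2}2-4\lambda\int_{G\setminus\mathscr O_a}(\partial_eu)^2+\big(4\sqrt\lambda+2\lambda\operatorname{diam}G\big)\,|\partial_e\tau_G(a)|.$$

*Proof.* After the pull-back of Section 2.1, $\tau_G(a)$ is a simple eigenvalue of a smooth family of quadratic forms. Hence it is smooth in $a$.

Choose coordinates with $a=0$ and $e=e_1$. Write $D=G\setminus\mathscr O$ and $u_1=\partial_1u$, and extend $u$ smoothly across $\partial G$. For small real $t$, let $v_t=(1-\frac\lambda2tx_1)u$, and define
$$J(t)=\int_{(G-te_1)\setminus\mathscr O}\big(|\nabla v_t|^2-\lambda v_t^2\big),\qquad\mathsf N(t)=\int_{(G-te_1)\setminus\mathscr O}v_t^2.$$
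The function $J(t)-(\tau_G(te_1)-\lambda)\mathsf N(t)$ is non-negative and vanishes at $0$. Thus
$$\partial_1^2\tau_G(0)\le J''(0)-2\mathsf N'(0)\,\partial_1\tau_G(0).\tag{4.1}$$
By (2.3), $\mathsf N'(0)=-2\int_Duu_1-\lambda\int_Dx_1u^2$. Hence $|\mathsf N'(0)|\le2\sqrt\lambda+\lambda\operatorname{diam}G$.

Let $g=|\nabla u|^2-\lambda u^2$. Testing the eigenvalue equation with $u$ and with $x_1^2u$ gives
$$\int_Dg=0,\qquad\int_D\big(|\nabla(x_1u)|^2-\lambda x_1^2u^2\big)=1.$$
Therefore (2.3) yields
$$\begin{aligned}J''(0)&=\frac{\lambda^2}2+2\lambda\int_{\partial G}(x_1g+uu_1)n_1+\int_{\partial G}n_1\partial_1g\\&=\frac{\lambda^2}2+2\lambda\int_{\partial G}x_1g\,n_1+\int_{\partial G}n_1\partial_1|\nabla u|^2.\end{aligned}\tag{4.2}$$

Let $\mathbf t$ be the unit tangent and $k\ge0$ the curvature of $\partial G$. In arc length, $n'=k\mathbf t$ and $\mathbf t'=-kn$. Write $\partial_1=n_1\partial_n+\mathbf t_1\partial_s$, use (2.4), and integrate by parts along $\partial G$. This gives
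$$\int_{\partial G}n_1\partial_1|\nabla u|^2=-\int_{\partial G}\big(2kn_1^2+(n_1\mathbf t_1)'\big)|\nabla u|^2=-\int_{\partial G}k|\nabla u|^2\le0.$$
Next, the vector field $x_1(g\,e_1-2u_1\nabla u)$ has divergence $g-2u_1^2$. Integrating over $D$, we obtain
$$\int_{\partial G}x_1g\,n_1=-2\int_Du_1^2-\frac1r\int_{\partial\mathscr O}x_1^2|\nabla u|^2\le-2\int_Du_1^2.$$
Substitution in (4.2) and (4.1) completes the proof. ∎

By Lemma 4.1, it suffices to show that every direction carries more than one eighth of the energy. We deduce this from the fact that, to leading order, the eigenvalue for a small obstacle is invariant under area-preserving linear maps.

**Lemma 4.2.** *Fix $L\ge1$. Let $G\subset\mathbb R^2$ be any convex domain with $\operatorname{diam}G\le L$ and $|G|\ge1/L$. Let $K\subset G$ be a solid ellipse with $\overline B_{r/2}(a)\subseteq K\subseteq\overline B_{2r}(a)$. Denote by $\lambda$ the first eigenvalue on $G\setminus K$, with the Neumann condition on $\partial G$ and the Dirichlet condition on $\partial K$. Put*
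$$\ell=\log\frac1r,\qquad\rho=\operatorname{dist}(a,\partial G),\qquad\gamma=\frac1\ell\log\frac L\rho,\qquad\widehat\lambda=\frac{|G|\,\ell}{2\pi}\,\lambda.$$
*Then, as $r\to0$,*
$$(1+C\sqrt\gamma)^{-2}-o(1)\le\widehat\lambda\le(1+\gamma)^{-1}+o(1),$$
*where $C$ and the error terms depend only on $L$.*

*Proof.* Note that $r/2<\rho\le L$. With $s=|x-a|$, the function
$$U(x)=\log^+\frac s{2r}+\log^+\frac s{4\rho}$$
vanishes on $K$. The domain $G$ lies in a half-plane whose boundary has distance $\rho$ from $a$. So, for $s>\rho$, the angular measure of $G\cap\partial B_s(a)$ is at most $\pi+\pi\rho/s$. Hence
$$\int_G|\nabla U|^2\le2\pi\log\frac{2\rho}r+4\pi\log\frac L\rho+\pi=2\pi(1+\gamma)\ell+O(1).$$
Also, $U\ge(1+\gamma)\ell+2\log s-\log(8L)$, so the mean of $U$ over $G$ is at least $(1+\gamma)\ell-C$. The upper bound follows by the Cauchy–Schwarz inequality. In particular, $\lambda\le C/\ell$.

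For the lower bound, let $u\ge0$ be the normalized eigenfunction, extended by zero to $K$. By the Poincaré inequality, its mean $\bar u$ over $G$ satisfies $\bar u\ge|G|^{-1/2}(1-C\sqrt\lambda)$. Let $u_\rho$ be its mean over $B_\rho(a)$. Integration along rays from $\partial B_{r/2}(a)$ bounds the mean over every circle $\partial B_s(a)$ with $s\le\rho$, and gives
$$u_\rho\le\Big(\frac\lambda{2\pi}\log\frac{2\rho}r\Big)^{1/2}.$$
Since $G$ is convex, $|u(x)-\bar u|\le C\int_G|\nabla u(y)|\,|x-y|^{-1}dy$, see [9, Lemma 7.16]. Averaging over $B_\rho(a)$, we get
$$|u_\rho-\bar u|\le C\int_G\frac{|\nabla u(y)|}{\max\{\rho,|y-a|\}}\,dy\le C\sqrt{\lambda(1+\gamma\ell)}.$$
Together, these estimates give $1-o(1)\le\widehat\lambda^{1/2}\big(1+C\sqrt\gamma+o(1)\big)$, as required. ∎

*Proof of Theorem 1.4.* For a unit vector $e$, let $S_e$ be the area-preserving linear map that multiplies $e$ by $\frac12$ and $e^\perp$ by $2$. Choose $L$ so that Lemma 4.2 applies to all containers $G$ and all their images $S_eG$. For $\theta\in(0,1)$ and small $r$, the set
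$$\mathscr U=\{a\in\Omega:\operatorname{dist}(a,\partial\Omega)\ge r^\theta\}$$
is a compact convex subset of $\mathscr A$ containing $0$.

**There is exactly one maximizer in $\mathscr U$.** Let $G$ be a smooth container and $a\in\mathscr U$. Both pairs $(G,\mathscr O_a)$ and $(S_eG,S_e\mathscr O_a)$ have $\gamma\le\theta+o(1)$. By Lemma 4.2, we can fix $\theta$ so small that
$$0.9\le\widehat\lambda\le1.05$$
holds for both pairs, for all small $r$, uniformly in $G$, $a$ and $e$.

Let $\lambda$ and $u$ be as in Lemma 4.1, and write $\int(\partial_eu)^2=\alpha\lambda$. Using $u\circ S_e^{-1}$ as a test function for the second pair, we obtain
$$4\alpha+\frac{1-\alpha}4\ge\frac{0.9}{1.05}.$$
Hence $\alpha\ge0.16$, and Lemma 4.1 gives
$$\partial_e^2\tau_G\le-\tfrac18\tau_G^2+C|\partial_e\tau_G|\quad\text{on }\mathscr U.$$

Now fix $r$. On $\mathscr U$, the function $\tau_G$ lies between two positive constants independent of $G$. By Young's inequality, there are $c,M>0$, independent of $G$, such that $\partial_e^2\tau_G\le-c+M(\partial_e\tau_G)^2$. Therefore $e^{-M\tau_G(a)}-c'|a|^2$ is convex on $\mathscr U$, for some $c'>0$ independent of $G$.

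Let $G$ tend to $\Omega$. By Proposition 2.2, $e^{-M\tau}$ is strictly convex on $\mathscr U$. Thus $\tau$ attains its maximum over $\mathscr U$ at exactly one point.

**The remaining positions give smaller values.** Apply Lemma 4.2 with $G=\Omega$. At $a=0$ we have $\gamma\to0$, and hence $\widehat\lambda\to1$ as $r\to0$. For $a\in\mathscr A\setminus\mathscr U$ we have $\gamma\ge\theta$, and hence $\widehat\lambda\le(1+\theta)^{-1}+o(1)$. So $\sup_{\mathscr A\setminus\mathscr U}\tau<\tau(0)$ for small $r$. ∎

## 5. Some remarks and examples

**Example 5.1 (Obstacles of variable shape).** Let $\mathscr F$ be any translation-invariant family of sets satisfying (A₁). By Theorem 1.1, no member of $\mathscr F$ lying strictly inside a convex domain $\Omega$ minimizes the quantity (1.1) over $\mathscr F$. This covers the congruent copies of a fixed obstacle, unions of disjoint balls of given radii, and obstacles of given volume or perimeter. In each of these problems, a minimizer must touch $\partial\Omega$.

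**Example 5.2 (The complement must be connected).** Let $q=p$, $\beta=\infty$, $\Omega=B_{1+2h}(0)$ and $\mathscr O=\{1\le|x|\le1+h\}$. For every $a\in\mathscr A$, the rays from $a$ cross the outer component of $\Omega\setminus\mathscr O_a$ in segments of length at most $2h$. So the first eigenvalue of this component is at least $ch^{-p}$. For small $h$, the function $\tau$ is therefore constant and equal to the first Dirichlet eigenvalue of the unit ball.

**Example 5.3 (The boundary conditions cannot be interchanged).** Let $\nu(s)$ be the first eigenvalue of the Laplace operator on $B_1(0)\setminus\overline B_r(se_1)\subset\mathbb R^2$, with the Dirichlet condition on the outer circle and the Neumann condition on the inner one. Let $j$ be the first zero of the Bessel function $J_0$, and let $\varphi=cJ_0(j|x|)$ be the normalized first eigenfunction of the disk. For fixed $s\in[0,1)$, Ozawa's formula [18] reads
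$$\nu(s)=j^2+\pi r^2\big(j^2\varphi^2-2|\nabla\varphi|^2\big)(se_1)+o(r^2)\quad\text{as }r\to0.$$
The coefficient of $r^2$ is a positive multiple of $\psi(js)$, where $\psi=J_0^2-2J_1^2$. Since $\psi'(j)=4J_1(j)^2/j>0$, there are $0<s_1<s_2<1$ with $\nu(s_1)<\nu(s_2)$ for small $r$. Hence Theorem 1.3 has no counterpart for a Neumann hole.

The second of these two domains is the polarization of the first with respect to $\{x_1<(s_1+s_2)/2\}$. So the symmetry assumption on an inner Neumann boundary cannot be removed from the polarization inequality of [2].

**Remark 5.4 (What is not proved).** Theorem 1.4 is only a partial answer to the maximization problem. We do not prove uniqueness for large or non-circular obstacles, for $p\ne2$, or for $d\ge3$. All the proofs rely on test functions that are unrestricted on $\partial\Omega$, and so they do not apply to containers with the Dirichlet condition.
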